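\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\HP}{\mathcal{H}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\src}{\partial^{-}}
\newcommand{\tgt}{\partial^{+}}

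\begin{document}

\title[Higher Schreier extensions]{Higher Schreier extensions and\\ the cohomology of unital categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define \emph{$n$-fold Schreier extensions} in a regular unital category with comonadic projective covers and a natural imaginary splitting. Their equivalence classes form cohomology monoids with coefficients in arbitrary internal semimodules.

We prove that, in all degrees from two on, these are the Bourn--Rodelo cohomology groups when the category is semi-abelian, and Patchkoria's cohomology monoids when it is the category of monoids. This solves a problem raised by Montoli, Rodelo and Van der Linden. In every J\'onsson--Tarski variety we also obtain push forwards and an exact cohomology sequence.
\end{abstract}

\maketitle

\section{Introduction}

A Schreier extension of monoids, in the sense of R\'edei~\cite{Redei}, is a surjective homomorphism each of whose fibres is free on one generator under the action of the kernel. In order to classify those with a commutative kernel, Patchkoria~\cite{P77} attached to a monoid $M$ and an $M$-semimodule $K$ a sequence of commutative monoids $\HP^k(M,K)$. When $M$ is a group, the same monoids were found by Haile, Larson and Sweedler~\cite{HLS} as a non-invertible form of Galois cohomology. Degree two is well understood: $\HP^2(M,K)$ classifies Schreier extensions~\cite{P18}, and these have been studied through lax functors~\cite{Manuell}, through a direction functor when $K$ is cancellative~\cite{AMR}, and with more general coefficients in the commutative case~\cite{Pirashvili}. As far as we know, no description of $\HP^k(M,K)$ by extensions has been available for $k\geq 3$ and a general semimodule~$K$.

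For groups and modules such a description is due to Holt~\cite{Holt} and Huebschmann~\cite{Huebschmann}. Its categorical form is the cohomology theory of Bourn and Rodelo \cite{B99,B02,BR,Rodelo}, which is based on internal aspherical higher groupoids and applies to all semi-abelian categories. Montoli, Rodelo and Van der Linden~\cite{MRV} showed that the Schreier condition on a \emph{split} extension can be expressed in a regular unital category by means of imaginary morphisms. In their introduction they raised the problem of building, in that setting, a cohomology theory which contains both the semi-abelian theory and Patchkoria's.

The usual methods do not apply. Since the coefficients have no inverses, groupoids cannot be used; since they need not be cancellative, one cannot pass to the group completion. The monoids $\HP^k(M,K)$ do not even vanish when $M$ is free (Example~\ref{ex free}). Finally, it is not enough to replace groupoids with categories and to impose the Schreier condition on hom-sets: this already goes wrong in degree three (Example~\ref{ex T2}).

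The purpose of this article is to solve the problem in all degrees. An \emph{$n$-fold Schreier extension} will be an internal $(n-1)$-category which has representatives in each dimension, compatible \emph{on one side} with the imaginary product. The definition involves no cochains. The equivalence classes of such extensions of an object $Y$ by a semimodule $A$ form a commutative monoid $H^{n+1}(Y,A)$. We prove that it is the Bourn--Rodelo group in the semi-abelian case (Theorem~\ref{thm Maltsev}), and that the theory has an exact sequence in every J\'onsson--Tarski variety (Theorem~\ref{thm exact}). Our main result, Theorem~\ref{thm monoids}, gives
\[
H^{n+1}(M,K\rtimes M)\cong \HP^{n+1}(M,K)
\]
for every monoid $M$, every $M$-semimodule $K$ and every $n\geq 1$.

Several ideas come from higher category theory. Thin cells are borrowed from complicial sets~\cite{Street,Verity}, and the use of orientals to write cocycle conditions is due to Street~\cite{Street}. Our representatives are related to the quasi-initial objects of Ara and Maltsiniotis~\cite{AM} and to Burroni's expansions~\cite{ALM}. One-sided compatibility conditions similar to ours occur in the normalisation strategies of Guiraud and Malbos~\cite{GM} and in the skew-monoidal reflection theorem of Lack and Street~\cite{LS}.

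\section{Cohomology monoids of monoids}\label{sec cochains}

In this section we fix the coefficients and recall the cohomology monoids of~\cite{P77,P18}.

A \defn{semimodule} over an object $Y$ of a finitely complete category $\C$ is a commutative monoid $(A,+,0)$ in $\C/Y$. Its invertible elements form an abelian group $U(A)$ in $\C/Y$. The trivial semimodule is denoted by $0$.

A semimodule $A$ over a monoid $M$ has fibres $A_x$, for $x\in M$, which are commutative monoids with neutral elements $0_x$. We write $xa=0_x\cdot a$ and $ax=a\cdot 0_x$. These are commuting additive actions of $M$, and the product of $a\in A_x$ with $b\in A_y$ is $a\cdot b=ay+xb$. So $A$ is a coefficient system in the sense of Leech~\cite{Leech}, with commutative monoids in place of abelian groups. The split epimorphism $A\rightleftarrows M$ is Schreier precisely when all maps $A_1\to A_x\colon a\mapsto ax$ are bijective. This means that $A=K\rtimes M$ for a left $M$-semimodule $K$.

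A \defn{$k$-cochain}, for $k\geq 1$, is a family of elements $f(x_1,\dots,x_k)\in A_{x_1\cdots x_k}$ which vanish whenever some $x_i$ is $1$. Put
\[
(d^if)(x_1,\dots,x_{k+1})=
\begin{cases}
x_1f(x_2,\dots,x_{k+1}) & \text{if $i=0$,}\\
f(x_1,\dots,x_ix_{i+1},\dots,x_{k+1}) & \text{if $1\leq i\leq k$,}\\
f(x_1,\dots,x_k)x_{k+1} & \text{if $i=k+1$,}
\end{cases}
\]
and let $D^+f$ and $D^-f$ be the sums of the $d^if$ over the even and the odd $i$, respectively. The cochain $f$ is a \defn{cocycle} when $D^+f=D^-f$. (At a tuple containing $1$ this equation is automatic.) For a cochain $g$ with values in $U(A)$ we write $Dg=D^+g-D^-g$.

\begin{definition}
For $k\geq 2$, the \defn{cohomology monoid} $\HP^k(M,A)$ is the quotient of the monoid of $k$-cocycles which identifies $f$ with $f+Dg$ for each $(k-1)$-cochain $g$ with values in $U(A)$.
\end{definition}

For $A=K\rtimes M$ this is the monoid $\HP^k(M,K)$ of~\cite{P77,HLS}; see~\cite[Section~3]{P18}. A later variant due to Patchkoria is treated in Corollary~\ref{cor new}.

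\section{Aspherical groupoids}\label{sec groupoids}

In this section we set up our notation for higher categories and recall the cohomology groups of a Barr-exact category.

An \defn{$m$-category over $Y$} is a strict globular $m$-category $X$ internal to $\C/Y$. We write $X_j$ for its object of $j$-cells, $\src$ and $\tgt$ for source and target, and $\partial^{\pm}_i$ for their iterates with values in $X_i$. Composites are written in \emph{diagrammatic} order: $x*_iy$ is defined when $\tgt_ix=\src_iy$. A cell of lower dimension which occurs in a composite or a product stands for its iterated identity. Two $j$-cells are \defn{parallel} when they have the same source and the same target; for $j=0$ we ask that they have the same image in $Y$. Parallel pairs of $j$-cells form an object $\Par_j(X)$.

\begin{definition}
An \defn{action} of a semimodule $A$ on an $m$-category $X$ over $Y$ is a monoid action $A\times_YX_m\to X_m\colon (a,x)\mapsto a+x$ in $\C/Y$ such that $a+x$ is parallel to $x$ and
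\begin{equation}\label{eq action}
(a+x)*_i(b+y)=(a+b)+(x*_iy)\qquad\text{for all $i<m$.}
\end{equation}
\end{definition}

Let $\C$ be Barr-exact. An $m$-groupoid $X$ over $Y$ is \defn{aspherical} when $X_0\to Y$ and all $X_{j+1}\to\Par_j(X)$, for $j<m$, are regular epimorphisms. It has \defn{direction} an abelian group $A$ of $\C/Y$ when it carries an action of $A$ for which
\begin{equation}\label{eq torsor}
A\times_YX_m\to\Par_m(X)\colon (a,x)\mapsto (x,a+x)
\end{equation}
is an isomorphism. For $m=0$ this is an $A$-torsor. For $m\geq 1$ the direction is usually extracted from the $m$-cells whose source and target coincide, and the action is composition with these cells.

The direction functor preserves finite products and is a cofibration \cite{B99,B02,BR,Rodelo}. The push forward along $A\to B$ replaces $X_m$ with the quotient of $B\times_YX_m$ by the antidiagonal action of $A$. The connected components of the fibre over $A$ form an abelian group $H^{m+2}_{\mathrm{BR}}(Y,A)$, whose sum is the product followed by the push forward along the addition of $A$. We call it the \defn{Bourn--Rodelo cohomology group}. We always take it in the exact category $\C/Y$; for the comparison with the variant computed among the abelian objects of $\C/Y$, see~\cite{B10}.

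\section{Imaginary elements}

From now on we work in the setting of~\cite{MRV}. Thus $\C$ is a regular unital category with binary coproducts. It carries a comonad $(P,\delta,\varepsilon)$ such that each $P(X)$ is regular projective and each $\varepsilon_X$ is a regular epimorphism. It also carries a \defn{natural imaginary splitting}: a natural transformation $t_{X,X'}\colon P(X\times X')\to X+X'$ whose composite with the comparison $X+X'\to X\times X'$ is $\varepsilon_{X\times X'}$.

An \defn{imaginary morphism} $Z\dashrightarrow X$ is a morphism $P(Z)\to X$; the idea goes back to Bourn and Z.~Janelidze~\cite{BJ}. Imaginary morphisms are composed in the co-Kleisli category. We also call them \defn{elements} of $X$ at stage $Z$. \emph{All elements which occur in a statement are taken at the same, arbitrary, stage.} Since $\C(P(Z),-)$ preserves limits, the elements of an internal $m$-category form an ordinary $m$-category, and likewise for semimodules and actions.

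\begin{lemma}\label{lem elements}
A morphism $f\colon X\to Y$ is a regular epimorphism if and only if it is surjective on elements. It is an isomorphism if and only if it is bijective on elements.
\end{lemma}
\begin{proof}
Regular epimorphisms are surjective on elements by projectivity. Conversely, if $\varepsilon_Y$ factors through $f$, then $f$ is a regular epimorphism. A morphism which is injective on elements is a monomorphism, because each $\varepsilon_Z$ is an epimorphism.
\end{proof}

The \defn{imaginary product} of two elements of $X$ is
\[
x\cdot y=\nabla_X\,t_{X,X}\,P(\langle x,y\rangle)\,\delta_Z,
\]
where $\nabla_X$ is the codiagonal. This is the imaginary addition of~\cite{MRV2}; we keep the symbol $+$ for semimodules. The zero morphism is a neutral element, which we write~$1$. By the naturality of $t$, all morphisms of $\C$ preserve the product. In this notation, a split epimorphism $f\colon X\to Y$ with section $s$ and kernel $k\colon K\to X$ is \defn{intrinsic Schreier}~\cite{MRV} when some $q\colon X\dashrightarrow K$ satisfies
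\begin{equation}\label{eq split}
x=kq(x)\cdot sf(x)\qquad\text{and}\qquad q(k(b)\cdot s(y))=b.
\end{equation}

\begin{definition}
An \defn{imaginary subobject} of $X$ is a class of elements of the form $\{x\mid\text{$\theta(x)$ factors through $V'$}\}$, for some imaginary morphism $\theta\colon X\dashrightarrow V$ and some subobject $V'$ of $V$.
\end{definition}

Imaginary subobjects are stable under inverse images and finite intersections.

\begin{example}\label{ex varieties}
A J\'onsson--Tarski variety will always carry its free algebra comonad. Elements at stage $Z$ are then functions $Z\to X$, and the product is computed pointwise from a binary term. Every imaginary subobject is given by a subset of~$X$. Every non-empty subset occurs, as the equaliser of $1_X$ and a set-theoretical retraction onto it. By the axiom of choice, each condition in the next section holds at all stages as soon as it holds for ordinary elements. So in a variety we use ordinary elements.

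In $\Mon$ we take for $t$ the direct imaginary splitting of~\cite{MRV}, for which $x\cdot y$ is the given product $xy$.
\end{example}

\section{Intrinsic $n$-fold Schreier extensions}

In this section we define the cohomology monoids of $\C$ and compare them with the groups of Section~\ref{sec groupoids}. From here on, $n\geq 1$ and $m=n-1$.

A \defn{marking} of an $m$-category $X$ over $Y$ consists of an imaginary subobject of each $X_j$, whose elements are called \defn{thin}. A $j$-cell $u$ is a \defn{representative} when $u$ and all its iterated sources $\src_iu$, for $i<j$, are thin. Note that a thin cell is a representative as soon as its source is one, or as soon as it is parallel to one.

\begin{definition}\label{def main}
A \defn{Schreier resolution} of $Y$ of dimension $m$ is a marked $m$-category $X$ over $Y$ such that:
\begin{itemize}
\item[\ax{T1}] the $0$-cell $1$ is thin; for $j\geq 1$, the thin $j$-cells include the identities and are closed under all compositions;
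\item[\ax{T2}] for $j\geq 1$, if $x$ is a thin $j$-cell and $w$ is any $0$-cell, then $x\cdot w$ is thin;
\item[\ax{T3}] for $j\geq1$ there is a subobject $E_j$ of $X_j$ in $\C$, consisting of thin cells and closed under all compositions, which contains the identities and all thin cells between two representatives;
\item[\ax{R1}] each element of $Y$ is the image of a thin $0$-cell;
\item[\ax{R2}] for $j<m$, if a $j$-cell $x$ is parallel to a representative $u$, then there is a thin $(j+1)$-cell $u\to x$.
\end{itemize}
An \defn{(intrinsic) $n$-fold Schreier extension} of $Y$ with \defn{direction} a semimodule $A$ is such a resolution together with an action of $A$ such that:
\begin{itemize}
\item[\ax{D1}] if an $m$-cell $x$ is parallel to a representative $u$, then $x=a+u$ for a unique element $a$ of $A$;
\item[\ax{D2}] the thin $m$-cells are stable under the action of $U(A)$.
\end{itemize}
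\end{definition}

Condition \ax{D1} is the Schreier condition, and \ax{R2} is its counterpart in lower dimensions. The splitting $t$ enters only through \ax{T2}. Thin cells need not stay thin when multiplied on the left, but by \ax{T3} those which compare two representatives do.

A \defn{morphism} $X\to X'$ of $n$-fold Schreier extensions \defn{over} a morphism of semimodules $\varphi\colon A\to A'$ is an internal $m$-functor $F$ over $Y$ which preserves thin cells and satisfies $F(a+x)=\varphi(a)+F(x)$. The pairs $(F,\varphi)$ are the arrows of a category $\Sch^n(Y)$, with a \defn{direction functor} $\dir$ to semimodules over $Y$.

\begin{lemma}\label{lem units}
If $u$ and $u'$ are parallel representative $m$-cells of an $n$-fold Schreier extension, then $u'=a+u$ with $a$ invertible.
\end{lemma}
\begin{proof}
Write $u'=a+u$ and $u=b+u'$. The uniqueness in \ax{D1} gives $b+a=0$.
\end{proof}

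For $n=1$ the marking is determined by the action.

\begin{proposition}\label{prop onefold}
An object $p\colon X\to Y$ with an action of $A$ is a $1$-fold Schreier extension for at most one marking. Such a marking exists if and only if there are imaginary morphisms $u\colon Y\dashrightarrow X$ and $q\colon X\dashrightarrow A$ over $Y$ such that $q(1)$ is invertible,
\[
x=q(x)+up(x)\qquad\text{and}\qquad q(a+u(y))=a.
\]
\end{proposition}
\begin{proof}
Given a marking, \ax{R1} applied to the element $\varepsilon_Y$ gives $u$, and all $u(y)$ are thin. Then \ax{D1} applied to $\varepsilon_X$ gives $q$ and the first equation; the second follows from uniqueness. By Lemma~\ref{lem units} and \ax{D2}, an element $x$ is thin if and only if $q(x)$ is invertible. Conversely, given $u$ and $q$, this rule defines a marking which satisfies the axioms.
\end{proof}

Suppose moreover that $A\rightleftarrows Y$ is intrinsic Schreier with kernel $k\colon K\to A$, and put $\kappa(b)=k(b)+1$. By~\eqref{eq split}, each $a$ over $y$ is uniquely of the form $k(b)\cdot 0_y$. Since the action preserves the product,
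\[
a+x=(k(b)\cdot 0_y)+(1\cdot x)=\kappa(b)\cdot x.
\]
So the two equations say that each $x$ is uniquely of the form $\kappa(b)\cdot up(x)$. This is~\eqref{eq split} with an imaginary section in place of a real one. In $\Mon$ we find the Schreier extensions of semimodules by monoids of~\cite[Section~4]{P18}.

\begin{definition}
The \defn{cohomology monoid} $H^{n+1}(Y,A)$ is the set of connected components of the comma category $(\dir\downarrow A)$, whose objects are pairs $(X,\varphi)$ with $X$ in $\Sch^n(Y)$ and $\varphi\colon\dir(X)\to A$. We write $[X]$ for the class of $(X,1_A)$, and $H^1(Y,A)$ for the monoid of sections of $A\to Y$.
\end{definition}

A regular category may lack the quotients needed for push forwards, which is why we use the comma category. A priori, $H^{n+1}(Y,A)$ is a set in a larger universe. In a variety it is small, and the fibre of $\dir$ over $A$ suffices (Proposition~\ref{prop push}).

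\begin{proposition}\label{prop monoid}
The \defn{Baer sum}
\[
(X,\varphi)+(X',\varphi')=(X\times_YX',\ \varphi\pi_1+\varphi'\pi_2)
\]
makes $H^{n+1}(Y,-)$ an additive functor with values in commutative monoids. In particular, $H^{n+1}(Y,A)$ is a group when $A$ is. Each $g\colon Y'\to Y$ induces a homomorphism $H^{n+1}(Y,A)\to H^{n+1}(Y',g^*A)$, functorially.
\end{proposition}
\begin{proof}
Call a cell of $X\times_YX'$ thin when both its components are. It is then a representative when both components are, so the axioms hold componentwise. The constant $m$-category $Y$ is a terminal extension, with direction $0$. Hence $\Sch^n(Y)$ has finite products and $\dir$ preserves them. The sum is therefore a functor which is associative, commutative and unital up to isomorphism.

A morphism $\psi\colon A\to B$ acts by $\psi_*(X,\varphi)=(X,\psi\varphi)$, and this preserves sums. The morphisms $X\to X\times_YX$ and $X\to Y$ show that $(\psi+\psi')_*=\psi_*+\psi'_*$ and $0_*=0$. Finally, $Y'\times_YX$, marked by inverse image, is an extension of $Y'$, and this construction preserves finite products.
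\end{proof}

\begin{theorem}\label{thm Maltsev}
If $\C$ is moreover a Barr-exact Mal'tsev category, in particular if it is semi-abelian, then there are natural isomorphisms
\[
H^{n+1}(Y,A)\cong H^{n+1}_{\mathrm{BR}}(Y,A)\qquad\text{for all $n\geq 1$.}
\]
\end{theorem}
\begin{proof}
In the Mal'tsev category $\C/Y$ every internal category is a groupoid~\cite{CPP}. So all semimodules are abelian groups and all $m$-categories are $m$-groupoids. By Lemma~\ref{lem elements}, an aspherical $m$-groupoid with direction $A$ becomes an $n$-fold Schreier extension when all of its cells are declared thin.

Conversely, let $X$ be an $n$-fold Schreier extension and let $x$, $x'$ be parallel $j$-cells. We claim that there is a cell $x\to x'$ if $j<m$, and a unique $a$ with $x'=a+x$ if $j=m$.

Suppose first that $\src_ix$ is thin for all $i<j$. Then some representative $u$ is parallel to $x$: use \ax{R1} if $j=0$, and otherwise apply \ax{R2} to $\src x$ and $\tgt x$. Comparing $x$ and $x'$ with $u$ through \ax{R2} or \ax{D1} and taking inverses, we obtain the claim.

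Otherwise, let $i<j$ be minimal such that $\src_ix$ is not thin. By the first case there is a cell $z\colon u\to\src_ix$ with $u$ a representative. The operation $z*_i(-)$ is a bijection from the cells of dimension $>i$ with $i$-source $\src_ix$ to those with $i$-source~$u$. It commutes with the action and with $\partial_l^\pm$ for $l>i$, and it does not change $\src_l$ for $l<i$. So it suffices to prove the claim for $z*_ix$ and $z*_ix'$. After at most $j$ such steps we reach the first case.

By the claim and Lemma~\ref{lem elements}, $X$ is aspherical and~\eqref{eq torsor} is an isomorphism. Declaring all cells thin is thus a reflection of $\Sch^n(Y)$ onto the category of aspherical $m$-groupoids with a direction, and its unit lies over identities. Hence the two comma categories over $A$ have the same components. For groupoids the direction functor is a cofibration, so the fibre over $A$ is reflective in the comma category and again has the same components. The two sums correspond by construction.
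\end{proof}

\section{Stability properties and the exact sequence}\label{sec stability}

In this section $\C$ is a J\'onsson--Tarski variety with any natural imaginary splitting. We begin with two constructions, which raise and lower the dimension of an extension.

A sequence of semimodules over $Y$
\begin{equation}\label{eq ses}
0\longrightarrow A\overset{\iota}{\longrightarrow}B\overset{\pi}{\longrightarrow}C\longrightarrow0
\end{equation}
will be called \defn{short exact} when $\iota$ is the inclusion of an abelian \emph{group}, $\pi$ is surjective, and $A$ acts freely and transitively on the fibres of $\pi$. Then $\pi$ reflects invertibility: if $\pi(b+b')=0$, then $b+b'$ lies in $A$. Hence $0\to A\to U(B)\to U(C)\to 0$ is short exact as well.

Let $X$ be an $n$-fold Schreier extension with direction $C$. We obtain an $n$-category $B\ltimes X$ by adding to $X$ the $n$-cells
\[
(b,x)\colon x\to\pi(b)+x,\qquad (b,x)\in B\times_YX_m.
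\]
The composite of $(b,x)$ and $(b',x')$ is $(b+b',x)$ along $*_m$, and $(b+b',x*_ix')$ along $*_i$ for $i<m$. We declare all $n$-cells thin and let $A$ act on the first component.

\begin{lemma}\label{lem raise}
$B\ltimes X$ is an $(n+1)$-fold Schreier extension with direction $A$. In particular $C\ltimes X$, formed with respect to $\pi=1_C$, has direction $0$.
\end{lemma}
\begin{proof}
The $n$-category axioms follow from~\eqref{eq action} and the commutativity of $B$. Let $u$ be a representative $m$-cell. By \ax{D1}, a parallel cell is of the form $c+u$, and the $n$-cells $u\to c+u$ correspond to the elements of $\pi^{-1}(c)$. This gives \ax{R2} in dimension $m$ and \ax{D1} in dimension $n$. The other axioms are immediate.
\end{proof}

Now let $W$ be a Schreier resolution of dimension $n$ and $A$ any semimodule. A \defn{cocycle on $W$} is a morphism $c\colon W_n\to A$ over $Y$ which vanishes on identities, turns each composition into the sum, and satisfies $c(z)=c(z')$ whenever $z'$ is parallel to a representative $z$. The last condition is automatic when $W$ is an extension with direction $0$.

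We define $W_c$ to have the same cells and marking as $W$ in dimensions $<m$. Its $m$-cells are the classes $[a,x]$ of elements of $A\times_YW_m$ under the equivalence relation generated by
\begin{equation}\label{eq twist}
(a,\tgt z)\sim(a+c(z),\src z),\qquad z\in W_n.
\end{equation}
The source and the target of $[a,x]$ are those of $x$. We put $[a,x]*_i[b,y]=[a+b,x*_iy]$ and $b+[a,x]=[b+a,x]$. An $m$-cell is thin when it can be written $[a,x]$ with $a$ invertible and $x$ thin.

\begin{lemma}\label{lem lower}
$W_c$ is an $n$-fold Schreier extension with direction $A$.

Let $X$ be an $n$-fold Schreier extension and $\varphi\colon A\to\dir(X)$ a morphism. Let $F$ be an internal $m$-functor over $Y$ from the underlying $m$-category of $W$ to $X$ which preserves thin cells and satisfies $F(\tgt z)=\varphi c(z)+F(\src z)$ for all $z\in W_n$. Then $[a,x]\mapsto\varphi(a)+F(x)$ defines a morphism $W_c\to X$ over $\varphi$.
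\end{lemma}
\begin{proof}
The pairs~\eqref{eq twist} form a reflexive relation which is stable under the operations of the variety, the action and the compositions $*_i$ with $i<m$. Related elements have parallel second components. Changing one argument at a time, we see that all of this structure passes to the quotient.

Conditions \ax{T1}, \ax{T2}, \ax{R1}, \ax{R2} and \ax{D2} follow from the definition and the axioms for $W$, because $U(A)$ is a subalgebra of $A$. For \ax{T3} in dimension $m$, take the image of $U(A)\times_YE_m$.

A representative $m$-cell of $W_c$ is of the form $[a,u]$, with $a$ invertible and $u$ a representative of $W$. So for \ax{D1} it suffices to show that $b\mapsto[b,u]$ is a bijection onto the cells parallel to $[0,u]$. For each $x$ parallel to $u$, choose a thin cell $z_x\colon u\to x$, with $z_u$ the identity. Then $[b,x]=[b+c(z_x),u]$, which gives surjectivity. For any $z\colon x\to x'$, the cell $z_x*_mz$ is parallel to the representative $z_{x'}$, so that $c(z_{x'})=c(z_x)+c(z)$. Hence $[b,x]\mapsto b+c(z_x)$ is well defined. It sends $[b,u]$ to $b$, which gives injectivity.

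In the second statement, the hypothesis says that the formula respects~\eqref{eq twist}. It preserves composites by~\eqref{eq action} and thin cells by \ax{D2}.
\end{proof}

\begin{proposition}\label{prop push}
The direction functor is a cofibration. Hence $H^{n+1}(Y,A)$ is the set of connected components of its fibre over $A$. This set is small.
\end{proposition}
\begin{proof}
Given $X$ with direction $A$ and $\varphi\colon A\to B$, put $\varphi_*X=(A\ltimes X)_c$, where $c(a,x)=\varphi(a)$. Its $m$-cells are the classes $[b,x]$, subject to $[b,a+x]=[b+\varphi(a),x]$. The morphism $X\to\varphi_*X\colon x\mapsto[0,x]$ is cocartesian: factorisations exist by Lemma~\ref{lem lower}, and they are unique because $[b,x]=b+[0,x]$. Thus the fibre is reflective in the comma category.

Let $\lambda$ be an infinite cardinal which bounds the size of $A$ and the number of operations. In an extension $X$ with direction $A$, choose a thin lifting of each element of $Y$. Close this set under the operations, the $m$-category structure, the action and a choice of cells as in \ax{R2}. The result is a subextension of $X$ with direction $A$ and at most $\lambda$ cells.
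\end{proof}

For the size question in semi-abelian varieties, compare~\cite{MVJ}.

Next we construct homotopy pullbacks, in the manner of the reversible cylinders of~\cite{LMW}. We recall M\'etayer's $\omega$-category $\Gamma(V)$ of \defn{cylinders} in an $\omega$-category $V$; see~\cite{Metayer} or~\cite[Section~1.3]{ALM}. A $j$-cylinder has two \emph{ends} $v$ and $v'$, which are $j$-cells of $V$ and depend on it functorially. It has \emph{components} $\gamma_i^\pm$ of dimension $i+1$, for $i<j$, which are those of its source and its target. Its last component is an arbitrary $(j+1)$-cell $\gamma_j\colon L(v)\to R(v')$ between the parallel cells
\begin{equation}\label{eq cylinder}
\begin{aligned}
L(v)&=(\cdots((v*_0\gamma_0^+)*_1\gamma_1^+)\cdots)*_{j-1}\gamma_{j-1}^+,\\
R(v')&=\gamma_{j-1}^-*_{j-1}(\cdots(\gamma_1^-*_1(\gamma_0^-*_0v'))\cdots).
\end{aligned}
\end{equation}
Each component of a composite cylinder is a composite of identities and of components of the factors of the same dimension. The last component of an identity cylinder is an identity. If $V$ is an $m$-category, then $\gamma_m$ amounts to the equation $L(v)=R(v')$.

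\begin{proposition}\label{prop pullback}
Let $F\colon X\to V$ and $F'\colon X'\to V$ be morphisms in $\Sch^n(Y)$ over $\varphi\colon A\to C$ and $\varphi'\colon A'\to C$. Suppose that $\varphi$ maps $U(A)$ onto $U(C)$. Then there is an extension $W$ with direction $A\times_CA'$, together with morphisms $W\to X$ and $W\to X'$ over the two projections.
\end{proposition}
\begin{proof}
Choose subalgebras $E_j$ of the $V_j$ as in \ax{T3}. A $j$-cell of $W$, for $j\leq m$, consists of $x\in X_j$, $x'\in X'_j$ and a cylinder in $V$ with ends $F(x)$ and $F'(x')$ whose components of dimension $i\leq m$ lie in $E_i$. These cells are closed under identities, composites and the operations of the variety, so $W$ is an $m$-category over $Y$. By~\eqref{eq action}, $L$ and $R$ commute with the action of $C$. Hence $A\times_CA'$ acts on $W$, through $x$ and $x'$. Call a cell thin when $x$ and $x'$ are thin. Then \ax{T1}, \ax{T2}, \ax{T3} and \ax{D2} are inherited from $X\times_YX'$.

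For \ax{R1} and \ax{R2} we must find a thin $j$-cell of $W$, either over a given element of $Y$ (if $j=0$) or from a given representative to a given parallel cell. Choose solutions $x$ and $x'$ of the corresponding problems in $X$ and $X'$; they are representatives. Consider $L=L(F(x))$ and $R=R(F'(x'))$. Both are thin by \ax{T1}. For $i<j$,
\[
\src_iL=(\cdots(F(\src_ix)*_0\gamma_0^+)\cdots)*_{i-1}\gamma_{i-1}^+
\]
is thin for the same reason. So $L$ and $R$ are parallel representatives. If $j<m$, then \ax{R2} gives a thin cell $\gamma_j\colon L\to R$, which lies in $E_{j+1}$. If $j=m$, then Lemma~\ref{lem units} and the hypothesis give $a\in U(A)$ such that $R=\varphi(a)+L$, and we replace $x$ with the thin cell $a+x$.

For \ax{D1}, consider a representative $m$-cell of $W$, given by $u$ and $u'$. As above, $L=L(F(u))=R(F'(u'))$ is a representative. A parallel cell is given by $a+u$ and $a'+u'$ for unique $a$ and $a'$, and its cylinder equation reads $\varphi(a)+L=\varphi'(a')+L$. Hence $\varphi(a)=\varphi'(a')$.
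\end{proof}

\begin{corollary}\label{cor span}
Let $X$ and $X'$ have direction $A$. Then $[X]=[X']$ if and only if there is a span $X\leftarrow W\to X'$ over $1_A$. Moreover, $[X]=0$ if and only if $X$ receives a morphism from an extension with direction $0$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop pullback}, being joined by a span over $1_A$ is a transitive relation. With Proposition~\ref{prop push} this gives the first statement. If $[X]=0$, then there is a span $X\leftarrow W\to 0_*Y$, and we apply Proposition~\ref{prop pullback} to $W\to0_*Y\leftarrow Y$. The converse holds because $H^{n+1}(Y,0)=0$.
\end{proof}

Given~\eqref{eq ses}, we define the \defn{connecting homomorphism}
\[
\beta\colon H^{n+1}(Y,C)\to H^{n+2}(Y,A)\colon [X]\mapsto[B\ltimes X].
\]
On $H^1(Y,C)$, it sends a section to the class of the $A$-torsor $Y\times_CB$. A morphism $X\times_YX'\to X''$ over the addition of $C$ induces a morphism $(B\ltimes X)\times_Y(B\ltimes X')\to B\ltimes X''$ over the addition of $A$, and similarly in degree one. So $\beta$ is indeed a homomorphism.

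\begin{theorem}\label{thm exact}
In a J\'onsson--Tarski variety, a short exact sequence~\eqref{eq ses} induces for each $n\geq 1$ a sequence
\begin{multline*}
H^{n}(Y,U(C))\overset{\beta}{\longrightarrow}H^{n+1}(Y,A)\overset{\iota_*}{\longrightarrow}H^{n+1}(Y,B)\\
\overset{\pi_*}{\longrightarrow}H^{n+1}(Y,C)\overset{\beta}{\longrightarrow}H^{n+2}(Y,A)
\end{multline*}
in which the image of each homomorphism is the inverse image of $0$ under the next. When $C$ is a group, these sequences splice into a long exact sequence.
\end{theorem}
\begin{proof}
We use Corollary~\ref{cor span} throughout.

\emph{Exactness at $H^{n+1}(Y,B)$.} We have $\pi_*\iota_*=0_*=0$. If $\pi_*[X]=0$, choose $W\to\pi_*X$ with $\dir(W)=0$. Proposition~\ref{prop pullback}, applied to this morphism and to $X\to\pi_*X$, gives an extension with direction $B\times_C0=A$ which maps to $X$ over $\iota$.

\emph{Exactness at $H^{n+1}(Y,C)$.} A morphism $X'\to X$ over $\pi$ induces a morphism $B\ltimes X'\to B\ltimes X$ whose domain has direction $0$. Hence $\beta\pi_*=0$. Conversely, let $F\colon W\to B\ltimes X$ be a morphism with $\dir(W)=0$. On $n$-cells it is of the form $F(z)=(c(z),F(\src z))$, where $c$ is a cocycle on $W$ with values in $B$. Lemma~\ref{lem lower} gives a morphism $W_c\to X$ over $\pi$.

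\emph{Exactness at $H^{n+1}(Y,A)$.} If $n\geq 2$ and $V$ is an $(n-1)$-fold extension with direction $U(C)$, then
\[
U(C)\ltimes V\to\iota_*(U(B)\ltimes V)\colon(\pi(b),v)\mapsto[-b,(b,v)]
\]
is a well-defined morphism. Hence $\iota_*\beta=0$. For $n=1$ and a section $c$ of $U(C)$, use instead $y\mapsto[-b,(y,b)]$, where $\pi(b)=c(y)$.

Conversely, let $X$ have direction $A$ and let $F\colon W\to\iota_*X$ be a morphism with $\dir(W)=0$. For an $m$-cell $z$ with $F(z)=[b,x]$, put $c(z)=\pi(b)$. This is a well-defined morphism which turns composites into sums, and it is invertible on thin cells. So we may discard those $m$-cells of $W$ on which $c$ is not invertible.

Let $W'$ agree with $W$ in dimensions $<m$, and let its $m$-cells be the triples $(z,b,x)$ with $b\in U(B)$ and $F(z)=[-b,x]$. Such a triple has the source and the target of $z$, and is thin when $z$ is. Triples are composed componentwise, adding the middle terms, and we put $a+(z,b,x)=(z,a+b,a+x)$. For each $z$ and each $b$ with $\pi(b)=-c(z)$ there is exactly one possible $x$, because $A$ acts freely and transitively on the fibres of $\pi$. Hence the fibres of $W'_m\to W_m$ are $A$-torsors, and $W'$ is an extension with direction $A$. If $z$ is thin, then so is $x$, by \ax{D2}. Thus $(z,b,x)\mapsto x$, together with $F$ in lower dimensions, is a morphism $W'\to X$ over~$1_A$.

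If $n=1$, then $W=Y$ and $W'$ is the torsor which represents $\beta(-c)$. If $n\geq2$, then $-c$ is a cocycle on $W$ with values in $U(C)$. In this case a morphism $W'\to U(B)\ltimes W_{-c}$ over $1_A$ is given by $(z,b,x)\mapsto(b,[0,\src z])$ on $m$-cells and by $w\mapsto[0,w]$ on $(m-1)$-cells. So $[X]=\beta[W_{-c}]$.
\end{proof}

\section{The oriental resolution of a monoid}\label{sec orientals}

In this section we show that the free $\omega$-category on the nerve $NM$ of a monoid $M$ is a Schreier resolution of $M$.

An $m$-category over $M$ in $\Mon$ is the same thing as an ordinary $n$-category with a single object and a functor $z\mapsto\bar z$ to $M$. \emph{In this section and the next we take the second point of view, so that all dimensions are raised by one.} The product becomes the composition $*_0$, written as juxtaposition. A $j$-cell $u$ is a representative when $\src_iu$ is thin for $1\leq i\leq j$. Two $1$-cells are parallel when they have the same image in $M$. The closure conditions in \ax{T1}--\ax{T3} concern the cells of dimension $\geq2$ and the compositions $*_i$ with $i\geq1$.

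A \defn{cone} with apex $o$ on an $\omega$-functor $G\colon T\to V$ is an $\omega$-functor $T\to\Gamma(V)$ whose ends are the constant functor at the object $o$ and $G$. By the formulas of~\cite[Section~1.3]{ALM}, it is determined by a $(j+1)$-cell $\xi(z)$ for each $j$-cell $z$ of $T$. Here $\xi(z)\colon o\to G(z)$ if $j=0$, while for $j\geq1$
\begin{equation}\label{eq cone}
\begin{aligned}
\src\xi(z)&=\xi(\tgt z),\\
\tgt\xi(z)&=\xi(\src_{j-1}z)*_{j-1}\bigl(\cdots*_1(\xi(\src_0z)*_0G(z))\bigr).
\end{aligned}
\end{equation}
Furthermore, $\xi$ sends identities to identities, and
\begin{equation}\label{eq cone comp}
\xi(y*_iz)=\xi(z)*_{i+1}(\xi(y)*_iv)
\end{equation}
for a cell $v$ of dimension $i+1$, which is $G(\tgt_1z)$ when $i=0$.

We use the following properties of Street's cosimplicial $\omega$-category of \defn{orientals} $\Or_k$; see~\cite{Street} for the first two and~\cite{ALM} for the third.
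\begin{itemize}
\item[\ax{O1}] $\Or_k$ is freely generated by $j$-cells $\langle i_0,\dots,i_j\rangle$, for $0\leq i_0<\dots<i_j\leq k$, with $0$-source $i_0$ and $0$-target $i_j$. A monotone map sends such a generator to the generator named by its image, or to an identity if a repetition occurs.
\item[\ax{O2}] The target of $\langle0,\dots,k\rangle$ is a composite of its even faces, each occurring once, with cells of lower dimension. The same holds for the source and the odd faces.
\item[\ax{O3}] The inclusion $\Or_k\to\Or_{k+1}$ which omits the vertex $0$ carries a cone with apex~$0$. It is natural in $[k]$ and sends $\langle i_0,\dots,i_j\rangle$ to $\langle 0,i_0+1,\dots,i_j+1\rangle$.
\end{itemize}

For a simplicial set $S$, let $Q(S)$ be the colimit of the orientals over the simplices of $S$. A $k$-simplex $\sigma$ determines a $k$-cell $\langle\sigma\rangle$, which is an identity if $\sigma$ is degenerate. The $\omega$-category $Q(S)$ is freely generated by the $\langle\sigma\rangle$ with $\sigma$ non-degenerate. This well-known fact follows by induction on skeleta: if it holds in dimensions $<k$, then by \ax{O1} the functor $Q(\partial\Delta^k)\to\Or_k$ freely attaches a single $k$-cell.

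A $1$-cell of $Q(S)$ is called \defn{thin} when it is of the form $\langle\sigma\rangle$. For $j\geq2$, the \defn{thin} $j$-cells form the smallest class which contains the identities and the $\langle\sigma\rangle$, and is closed under the $*_i$ with $i\geq1$ and under $z\mapsto zw$ for $1$-cells $w$. The functors induced by simplicial maps preserve thin cells.

\begin{lemma}\label{lem thin}
\textup{(1)} If $\xi$ is a cone with values in $Q(S)$ and $j\geq1$, then the $j$-cells $z$ for which $\xi(z)$ is thin include the identities and are closed under all compositions.

\textup{(2)} For each $k$-simplex $\sigma$, the cells $\src_j\langle\sigma\rangle$ with $1\leq j\leq k$ are thin.
\end{lemma}
\begin{proof}
Statement (1) follows from~\eqref{eq cone comp}, because $v$ has dimension at most $j$, and is a $1$-cell when $i=0$. For (2) we may assume that $\sigma$ is the top simplex of $\Delta^k$. Then $\langle\sigma\rangle=\xi(z)$, where $\xi$ is the cone of \ax{O3} and $z$ is the top generator of $\Or_{k-1}$. By~\eqref{eq cone}, $\src_j\langle\sigma\rangle=\xi(\tgt_{j-1}z)$. This is a generator if $j=1$. If $j\geq2$ it is thin by (1), since $\xi$ sends generators to generators.
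\end{proof}

Let $Q=Q(NM)$, and write $[x_1|\cdots|x_k]$ for the cell determined by the simplex $(x_1,\dots,x_k)$. Thus $Q$ has one object $[\,]$, its $1$-cells are words in the letters $[x]$ with $x\neq1$, and $[x|y]\colon[xy]\to[x][y]$. We lift the contracting homotopy of the bar resolution to $Q$.

For an $\omega$-category $T$ over $M$, let $\widetilde T$ be the $\omega$-category whose cells are the pairs $(a,z)$, with $a\in M$ and $z$ a cell of $T$. We put
\[
\tgt_0(a,z)=(a\bar z,\tgt_0z)\qquad\text{and}\qquad (a,y)*_0(a\bar y,z)=(a,y*_0z),
\]
and all other structure leaves the first component fixed.

\begin{lemma}\label{lem cone}
The projection $\widetilde Q\to Q$ carries a cone $\xi$ such that
\[
\xi(a,[x_1|\cdots|x_k])=[a|x_1|\cdots|x_k]\qquad\text{for all $k\geq0$.}
\]
\end{lemma}
\begin{proof}
The functor $T\mapsto\widetilde T$ preserves colimits. Indeed, it has a right adjoint, which sends $V$ to the $\omega$-category over $M$ whose objects are the families $(v_a)_{a\in M}$ of objects of $V$ and whose hom-$\omega$-categories are $\coprod_{x\in M}\prod_{a\in M}V(v_a,v'_{ax})$. For a simplex $\sigma=(x_1,\dots,x_k)$, write $\Or_\sigma$ for $\Or_k$ regarded over $M$. Since cones are functors into $\Gamma(Q)$, it suffices to give compatible cones on the functors $\widetilde\Or_\sigma\to Q$.

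For an object $(a,i)$ of $\widetilde\Or_\sigma$, let $\ell_{a,i}\colon\Or_{k-i}\to\widetilde\Or_\sigma$ be the lifting of the face with vertices $i,\dots,k$ which starts at $(a,i)$. Let $\xi_{a,i}$ be the cone of \ax{O3} on $\Or_{k-i}$, followed by the functor $\Or_{k-i+1}\to Q$ of the simplex $(a,x_{i+1},\dots,x_k)$. If $i\leq i'$ and $a'=ax_{i+1}\cdots x_{i'}$, then $\ell_{a',i'}$ is a restriction of $\ell_{a,i}$. By the naturality in \ax{O3}, $\xi_{a',i'}$ is the corresponding restriction of $\xi_{a,i}$.

A cell of $\widetilde\Or_\sigma$ with $0$-source $(a,i)$ is $\ell_{a,i}(z)$ for a unique $z$, and we let $\xi_\sigma$ send it to $\xi_{a,i}(z)$. By the previous paragraph, $\xi_\sigma\ell_{a,i}=\xi_{a,i}$ on all of $\Or_{k-i}$. Every cell and every composable pair lies in the image of some $\ell_{a,i}$, so $\xi_\sigma$ is a cone. Finally, a monotone map $\theta\colon[l]\to[k]$ restricts to maps $\{i,\dots,l\}\to\{\theta(i),\dots,k\}$. Naturality with respect to these shows that $\xi_\sigma$ restricts to $\xi_{\theta^*\sigma}$.
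\end{proof}

\begin{proposition}\label{prop Q}
For each $k\geq1$, the cells of $Q$ of dimension at most $k$ form a Schreier resolution $Q_{\leq k}$ of $M$.
\end{proposition}
\begin{proof}
Conditions \ax{T1}, \ax{T2} and \ax{R1} hold by definition. For a cell $z$ of dimension $j\geq1$, put $\rho(z)=\xi(1,z)$. This cell is thin by Lemmas~\ref{lem thin}(1) and~\ref{lem cone}.

\emph{If $z$ is thin, then $\rho(z)$ is an identity.} This is clear if $z$ is an identity, and $\rho[x_1|\cdots|x_j]=[1|x_1|\cdots|x_j]$ comes from a degenerate simplex. By~\eqref{eq cone comp}, the property is stable under the $*_i$ with $i\geq1$. For $j\geq 2$ it is also stable under $z\mapsto zw$, because $\rho(zw)=\xi(\bar z,w)*_1(\rho(z)w)$, where the argument $w$ of $\xi$ is an identity $j$-cell.

Suppose now that $\src_iz$ is thin for $1\leq i<j$. Then all $\rho(\src_iz)$ are identities, and so is $\xi(1,[\,])=[1]$. Hence~\eqref{eq cone} becomes
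\[
\rho(z)\colon r(z)\to z,\qquad\text{where}\qquad
r(z)=\begin{cases}[\bar z]&\text{if $j=1$,}\\ \rho(\tgt z)&\text{if $j\geq2$.}\end{cases}
\]
For a representative $u$ the cell $\rho(u)$ is an identity, so that $u=r(u)$. If $z$ is parallel to $u$, then $r(z)=r(u)=u$, and $\rho(z)$ is a thin cell $u\to z$. This is \ax{R2}. If $z$ is a thin cell between representatives, then $z=r(z)=\rho(\tgt z)$ is an identity. So \ax{T3} holds, with $E_j$ the submonoid of identities.
\end{proof}

\section{The case of monoids}

In this section we classify the $n$-fold Schreier extensions of a monoid $M$ with direction an arbitrary semimodule $A$.

Let $S$ be a simplicial set over $NM$. A $k$-cochain on $S$ assigns to each $k$-simplex over $(x_1,\dots,x_k)$ an element of $A_{x_1\cdots x_k}$, and vanishes on degenerate simplices. The operators $d^i$ and $D^\pm$ are defined as in Section~\ref{sec cochains}. A $k$-cochain $f$ extends uniquely to the $k$-cells of $Q(S)$ so that it vanishes on identities and
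\[
f(yz)=f(y)\bar z+\bar yf(z),\qquad f(y*_iz)=f(y)+f(z)\quad\text{for $i\geq1$.}
\]
To see this, apply freeness to the one-object $k$-category which has $A$ in dimension $k$ and $M$ in dimensions $1,\dots,k-1$. By \ax{O2}, each $(k+1)$-simplex $\sigma$ satisfies
\begin{equation}\label{eq faces}
f(\partial^\pm\langle\sigma\rangle)=(D^\pm f)(\sigma).
\end{equation}

Let $X$ be an $n$-fold Schreier extension of $M$ with direction $A$.

\begin{definition}
A \defn{factor system} for $X$ on $S$ is an $n$-functor $u\colon Q(S)_{\leq n}\to X$ over $M$ such that $u\langle\sigma\rangle$ is thin for each simplex $\sigma$ of dimension $1,\dots,n$.
\end{definition}

By \ax{T1} and \ax{T2}, a factor system preserves thin cells.

\begin{lemma}\label{lem factor}
Each factor system on a simplicial subset of $S$, possibly empty, extends to $S$. For each factor system $u$ on $S$ there is a unique $(n+1)$-cochain $f_u$ such that
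\begin{equation}\label{eq factor}
u(\tgt z)=f_u(z)+u(\src z)
\end{equation}
for all $(n+1)$-cells $z$ of $Q(S)$, and $f_u$ is a cocycle.
\end{lemma}
\begin{proof}
We define $u$ on the missing generators by induction on their dimension $k$. For $k=1$ we use \ax{R1}. Suppose that $u$ is defined in dimensions $<k$, where $2\leq k\leq n+1$, and let $\sigma$ be a $k$-simplex. By Lemma~\ref{lem thin}(2), $u(\src\langle\sigma\rangle)$ is a representative, and $u(\tgt\langle\sigma\rangle)$ is parallel to it. If $k\leq n$, then \ax{R2} provides $u\langle\sigma\rangle$.

If $k=n+1$, then \ax{D1} gives a unique $f_u(\sigma)$ such that~\eqref{eq factor} holds for $z=\langle\sigma\rangle$. It vanishes when $\sigma$ is degenerate. Equation~\eqref{eq factor} holds for identities. It is stable under $*_n$ because $+$ is an action, under $*_i$ for $1\leq i<n$ by~\eqref{eq action}, and under $*_0$ because the action is a morphism of monoids. So it holds for all $z$.

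For an $(n+2)$-simplex $\tau$, the two cells $\partial^\pm\langle\tau\rangle$ are parallel. Their common source is sent to a representative $v$, again by Lemma~\ref{lem thin}(2). Now~\eqref{eq faces} and~\eqref{eq factor} give $(D^+f_u)(\tau)+v=(D^-f_u)(\tau)+v$. By \ax{D1}, $f_u$ is a cocycle.
\end{proof}

Two factor systems on $NM$ are thus joined by one on $NM\times\Delta^1$. The point of the next proof is that the resulting homotopy can be given \emph{invertible} values.

\begin{proposition}\label{prop independent}
The cocycles of the factor systems for $X$ on $NM$ form exactly one class of $\HP^{n+1}(M,A)$.
\end{proposition}
\begin{proof}
Let $u$ be a factor system and $g$ an $n$-cochain with values in $U(A)$. Replace $u(z)$ with $g(z)+u(z)$ for each $n$-cell $z$. By \ax{D2} this is again a factor system, and by~\eqref{eq faces} its cocycle is $f_u+Dg$. So the whole class of $f_u$ occurs.

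Now let $u^0$ and $u^1$ be two factor systems. The simplicial set $S=NM\times\Delta^1$ is the nerve of the category $M\times\{0\to 1\}$. Let $e$ be its edge $(1,0\to1)$. By Lemma~\ref{lem factor} there is a factor system $u$ on $S$ which restricts to $u^0$ and $u^1$ at the two ends and satisfies $u\langle e\rangle=1$. Write $f=f_u$. Call a simplex of $S$ \emph{special} when $e$ is one of its consecutive edges.

We claim that $u(\tgt\langle\sigma\rangle)$ is thin for each special $k$-simplex $\sigma$ with $2\leq k\leq n+1$. Note that then $u(\src\langle\sigma\rangle)$ and $u(\tgt\langle\sigma\rangle)$ are both representatives. Hence $u\langle\sigma\rangle\in E_k$ if $k\leq n$, by \ax{T3}, and $f(\sigma)$ is invertible if $k=n+1$, by Lemma~\ref{lem units}.

We prove the claim by induction. For $k=2$, the cell in question is the product of $1$ and a thin $1$-cell, in some order. Let $k\geq3$. By the interchange law, $\tgt\langle0,\dots,k\rangle$ is a composite, along the $*_i$ with $i\geq1$, of identities and of cells $wzw'$, where $z$ is a generator of dimension $k-1$ and $w$, $w'$ are $1$-cells. Here $w$ runs from $0$ to the first vertex of $z$. So either $w$ is an identity, or $wzw'=\langle0,1\rangle\langle1,\dots,k\rangle$. By \ax{T1} and \ax{T2} it thus suffices to show that $u\langle\sigma'\rangle\,u\langle d_0\sigma\rangle$ is thin, where $\sigma'$ is the first edge of~$\sigma$. If $\sigma'=e$, then the first factor is $1$. Otherwise $d_0\sigma$ is special, so that $u\langle d_0\sigma\rangle\in E_{k-1}$ by induction. Since $E_{k-1}$ is a submonoid which contains the identities, the product lies in $E_{k-1}$. This proves the claim.

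For $x\in M$, write $x^0$ and $x^1$ for its copies at the two ends of $S$. For a simplex $\tau=(x_1,\dots,x_k)$ of $NM$ and $0\leq i\leq k$, consider the special simplex
\[
h_i\tau=(x_1^0,\dots,x_i^0,e,x_{i+1}^1,\dots,x_k^1).
\]
By the claim, $g(\tau)=\sum_{i=0}^n(-1)^if(h_i\tau)$ defines an $n$-cochain on $NM$ with values in $U(A)$.

Let $\sigma$ be an $(n+1)$-simplex of $NM$. The simplices $\sigma_0,\dots,\sigma_{n+2}$ of $S$ given by $d_ih_i\sigma=\sigma_i$ and $d_{i+1}h_i\sigma=\sigma_{i+1}$ are well defined; $\sigma_0$ is the copy of $\sigma$ at the end $1$, and $\sigma_{n+2}$ is its copy at the end $0$. The remaining faces of $h_i\sigma$ are
\[
d_lh_i\sigma=h_{i-1}d_l\sigma\quad(l<i)\qquad\text{and}\qquad d_{l+1}h_i\sigma=h_id_l\sigma\quad(l>i).
\]
They are special, so their terms in the cocycle equation at $h_i\sigma$ are invertible and may be moved to one side. This gives
\[
f(\sigma_i)=f(\sigma_{i+1})+\sum_{l<i}(-1)^{l+i-1}f(h_{i-1}d_l\sigma)+\sum_{l>i}(-1)^{l+i}f(h_id_l\sigma),
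\]
where the terms with $l=0$ are understood to be multiplied by $x_1$ on the left, and those with $l=n+1$ by $x_{n+1}$ on the right. Substitute these equations into each other for $i=0,\dots,n+1$. Each term $(-1)^{l+i}f(h_id_l\sigma)$ with $0\leq i\leq n$ and $0\leq l\leq n+1$ appears exactly once. Hence $f_{u^1}=f_{u^0}+Dg$.
\end{proof}

\begin{theorem}\label{thm monoids}
For each monoid $M$, each semimodule $A$ over $M$ and each $n\geq1$, the assignment $[X]\mapsto[f_u]$ is an isomorphism of monoids
\[
H^{n+1}(M,A)\cong\HP^{n+1}(M,A),
\]
natural in $M$ and in $A$. In particular, for any $M$-semimodule $K$, Patchkoria's monoid $\HP^{n+1}(M,K)$ classifies the $n$-fold Schreier extensions of $M$ with direction $K\rtimes M$.
\end{theorem}
\begin{proof}
If $F\colon X\to X'$ is a morphism over $\varphi$ and $u$ is a factor system for $X$, then $Fu$ is a factor system for $X'$ with cocycle $\varphi f_u$. By Propositions~\ref{prop push} and~\ref{prop independent}, the map is therefore well defined and natural in $A$. Factor systems $u$ for $X$ and $u'$ for $X'$ give one for $X\times_MX'$ with cocycle $(f_u,f_{u'})$, and the terminal extension has cocycle $0$. So the map is a homomorphism. Along a homomorphism $M'\to M$, the system $u$ induces a factor system for $M'\times_MX$ whose cocycle is the restriction of $f_u$. This gives naturality in $M$.

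Let $f$ be an $(n+1)$-cocycle, extended to the $(n+1)$-cells of $Q$. Then $f(\src\omega)=f(\tgt\omega)$ for each $(n+2)$-cell $\omega$: this holds for generators by~\eqref{eq faces}, and it is stable under composition. By Proposition~\ref{prop Q}, a representative $(n+1)$-cell is joined to each parallel cell by such an $\omega$. So $f$ is a cocycle on $Q_{\leq n+1}$ in the sense of Section~\ref{sec stability}, and Lemma~\ref{lem lower} gives an $n$-fold Schreier extension
\[
Q_f=(Q_{\leq n+1})_f
\]
with direction $A$. It has a factor system which is the identity in dimensions $<n$ and sends an $n$-cell $z$ to $[0,z]$. By~\eqref{eq twist}, the cocycle of this system is $f$. Hence the map is surjective.

Suppose finally that $[X]$ is sent to the class of $f$. By Proposition~\ref{prop independent}, $X$ has a factor system $u$ with $f_u=f$. By~\eqref{eq factor} and Lemma~\ref{lem lower}, the formula $[a,z]\mapsto a+u(z)$ defines a morphism $Q_f\to X$ over $1_A$. So $[X]=[Q_f]$, and the map is injective.
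\end{proof}

Patchkoria later considered a coarser quotient of the same cocycles, which identifies $f$ with $f'$ when $f+D^+g+D^-g'=f'+D^+g'+D^-g$ for some cochains $g$ and $g'$ with values in $K$; see~\cite[Section~3]{P18}.

\begin{corollary}\label{cor new}
Let $K$ be a cancellative $M$-semimodule with group completion $\widehat K$. Then $H^{n+1}(M,\widehat K\rtimes M)$ is the Eilenberg--Mac~Lane cohomology group of $M$ with coefficients in $\widehat K$, and the coarser cohomology monoid in degree $n+1$ is the image of $H^{n+1}(M,K\rtimes M)$ in this group.
\end{corollary}
\begin{proof}
The first statement is Theorem~\ref{thm monoids} for $\widehat K$. Every cochain with values in $\widehat K$ is a difference of two cochains with values in $K\subseteq\widehat K$. So the relation above says precisely that $f$ and $f'$ become cohomologous over $\widehat K$.
\end{proof}

\begin{remark}
By~\cite{MRV}, the only other natural imaginary splitting in $\Mon$ is the twisted one, for which $x\cdot y=yx$. Passing to opposite monoids exchanges the two products. So the twisted splitting gives the mirror image of Theorem~\ref{thm monoids}, with right $M$-semimodules in place of left ones.
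\end{remark}

We end with the two examples announced in the introduction. In both, the coefficients carry the trivial action.

\begin{example}\label{ex free}
Let $M=K=(\N,+)$. The function which sends $(x_1,\dots,x_k)$ to the product of these natural numbers is a cocycle, being the $k$-th cup power of the inclusion $\N\to\Z$. Its class is not zero, because $U(\N)=0$. Thus the free monoid on one generator, although projective, has non-trivial $n$-fold Schreier extensions for all~$n$.
\end{example}

\begin{example}\label{ex T2}
Condition \ax{T2} cannot be left out. Let $M$ be a group. A $3$-cocycle $f$ with values in $\N$ satisfies
\[
f(y,z,z^{-1})+f(x,yz,z^{-1})+f(x,y,z)=f(xy,z,z^{-1}).
\]
So $f(y,z,z^{-1})\leq f(xy,z,z^{-1})$ for all $x$ and $y$, which forces equality. It follows that $f=0$. Hence $\HP^3(M,\N)=0$.

Now let $f$ be a $3$-cocycle with values in $\Z$ whose class is not zero; there is one for $M=C_2\times C_2$. Let $X\subseteq Q_f$ consist of all words and of the $2$-cells $[a,z]$ with $a\in\N$. Each generating $2$-cell of $Q$ makes a word longer, so only finitely many $2$-cells of $Q$ have a given target $w$. The set of $2$-cells $[\bar w]\to w$ of $X$ is therefore a non-empty finite union of $\N$-orbits in a $\Z$-torsor. Thus it is free on one generator, which is the identity if $w=[\bar w]$. Declare thin the words $[x]$, the identity $2$-cells and these generators. Then $X$, with the action of $\N$, satisfies all the conditions of Definition~\ref{def main} other than \ax{T2}, and the inclusion $X\to Q_f$ preserves thin cells. Yet the class of $Q_f$ does not come from $\HP^3(M,\N)$.
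\end{example}

\begin{thebibliography}{99}

\bibitem{AMR} S.~Ambra, A.~Montoli and D.~Rodelo, \emph{The direction functor for Schreier extensions of monoids}, preprint.

\bibitem{ALM} D.~Ara, Y.~Lafont and F.~M\'etayer, \emph{Orientals as free algebras}, High. Struct. \textbf{7} (2023); arXiv:2209.08022.

\bibitem{AM} D.~Ara and G.~Maltsiniotis, \emph{Le type d'homotopie de la $\infty$-cat\'egorie associ\'ee \`a un complexe simplicial}, preprint, 2015.

\bibitem{B99} D.~Bourn, \emph{Baer sums and fibered aspects of Mal'cev operations}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{40} (1999), 297--316.

\bibitem{B02} D.~Bourn, \emph{Aspherical abelian groupoids and their directions}, J. Pure Appl. Algebra \textbf{168} (2002), 133--146.

\bibitem{B10} D.~Bourn, \emph{The cohomological comparison arising from the associated abelian object}, arXiv:1001.0905.

\bibitem{BJ} D.~Bourn and Z.~Janelidze, \emph{Approximate Mal'tsev operations}, Theory Appl. Categ. \textbf{21} (2008), 152--171.

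\bibitem{BR} D.~Bourn and D.~Rodelo, \emph{Cohomology without projectives}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{48} (2007), 104--153.

\bibitem{CPP} A.~Carboni, M.~C. Pedicchio and N.~Pirovano, \emph{Internal graphs and internal groupoids in Mal'cev categories}, Category Theory 1991, CMS Conf. Proc., vol.~13, Amer. Math. Soc., 1992, pp.~97--109.

\bibitem{GM} Y.~Guiraud and P.~Malbos, \emph{Higher-dimensional normalisation strategies for acyclicity}, Adv. Math. \textbf{231} (2012), 2294--2351.

\bibitem{HLS} D.~E. Haile, R.~G. Larson and M.~E. Sweedler, \emph{A new invariant for $\mathbb C$ over $\mathbb R$: almost invertible cohomology theory and the classification of idempotent cohomology classes and algebras by partially ordered sets with a Galois group action}, Amer. J. Math. \textbf{105} (1983), 689--814.

\bibitem{Holt} D.~F. Holt, \emph{An interpretation of the cohomology groups $H^n(G,M)$}, J. Algebra \textbf{60} (1979).

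\bibitem{Huebschmann} J.~Huebschmann, \emph{Crossed $n$-fold extensions of groups and cohomology}, Comment. Math. Helv. \textbf{55} (1980).

\bibitem{LS} S.~Lack and R.~Street, \emph{Skew-monoidal reflection and lifting theorems}, Theory Appl. Categ. \textbf{30} (2015), 985--1000.

\bibitem{LMW} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz, \emph{A folk model structure on omega-cat}, Adv. Math. \textbf{224} (2010), 1183--1231.

\bibitem{Leech} J.~Leech, \emph{$\mathcal H$-coextensions of monoids}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~157.

\bibitem{Manuell} G.~Manuell, \emph{Monoid extensions and the Grothendieck construction}, Semigroup Forum (2022); arXiv:2112.10288.

\bibitem{MVJ} S.~Mattenet, T.~Van~der Linden and R.~M. Jungers, \emph{The cohomology objects of a semi-abelian variety are small}, arXiv:2411.17200.

\bibitem{Metayer} F.~M\'etayer, \emph{Resolutions by polygraphs}, Theory Appl. Categ. \textbf{11} (2003), 148--184.

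\bibitem{MRV} A.~Montoli, D.~Rodelo and T.~Van~der Linden, \emph{Intrinsic Schreier split extensions}, Appl. Categ. Structures \textbf{28} (2020), 517--538; arXiv:1911.08770.

\bibitem{MRV2} A.~Montoli, D.~Rodelo and T.~Van~der Linden, \emph{Intrinsic Schreier special objects}, Theory Appl. Categ. \textbf{36} (2021); arXiv:2102.05877.

\bibitem{P77} A.~Patchkoria, \emph{Cohomology of monoids with coefficients in semimodules}, Bull. Georgian Acad. Sci. \textbf{86} (1977), 545--548.

\bibitem{P18} A.~Patchkoria, \emph{Cohomology monoids of monoids with coefficients in semimodules II}, Semigroup Forum \textbf{97} (2018), 131--153; arXiv:1703.09262.

\bibitem{Pirashvili} I.~Pirashvili, \emph{Deformation theory of monoid schemes II: precartesian coextensions of commutative monoids}, arXiv:2608.17101.

\bibitem{Redei} L.~R\'edei, \emph{Die Verallgemeinerung der Schreierschen Erweiterungstheorie}, Acta Sci. Math. (Szeged) \textbf{14} (1952), 252--273.

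\bibitem{Rodelo} D.~Rodelo, \emph{Directions for the long exact cohomology sequence in Moore categories}, Appl. Categ. Structures \textbf{17} (2009), 387--418.

\bibitem{Street} R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra \textbf{49} (1987), 283--335.

\bibitem{Verity} D.~Verity, \emph{Complicial sets characterising the simplicial nerves of strict $\omega$-categories}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~905.

\end{thebibliography}

\end{document}
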